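# Dynamical disentangling of bilayer optical lattices in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one layer of a bilayer optical lattice can be disentangled from the other, and left with exponentially small entropy per site, in a time independent of the system size. The second layer may be gapless and the initial temperature may be non-zero. For strongly interacting bosons we treat the whole disentangling ramp, in any dimension $d$ and without an occupation cutoff. We then consider an insulating layer with gap $\delta$, coupled with strength $\lambda$ to an arbitrary local reservoir. Its equilibrium entanglement entropy per site is at most of order $(\lambda/\delta)^2\ln(\delta/\lambda)$, and a smooth ramp lowers this to $\exp[-c(\delta/\lambda)^{2/d}/\ln(\delta/\lambda)]$. At non-zero temperature the remaining entropy obeys an Arrhenius bound. The results apply to Mott insulators, band insulators and dimerised fermions.

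---

Entropy limits the many-body states that can be reached in an optical lattice. One remedy is to let it flow from a gapped region into a gapless one, and then to separate the two [1,2]. Kantian, Langer and Daley [3] proposed doing this with two layers $A$ and $B$, and called the process dynamical disentangling. A related scheme has since lowered the entropy of a Mott insulator 65-fold [4], and entropy redistribution is the first step towards the cold Hubbard systems of Ref. [5].

The theory of the process is less complete. Ref. [3] bounds the equilibrium entanglement using first-order perturbation theory. For layers of $M$ sites, that bound is informative only when $\lambda\lesssim\delta/M$. The bosonic ramp was simulated on up to 32 sites at zero temperature and 10 sites at non-zero temperature, and the time needed for high fidelity grew with the size.

General theorems do not settle the matter, because the coupled system need not have a gap. Many-body adiabatic and response theorems assume a global gap [6,7], or clustering or weak interactions throughout the system [8,9]. Prethermalisation theorems need an energy scale that separates the spectrum of the whole unperturbed system [10,11]. Response theory with a local gap [12] concerns perturbations inside the gapped region, whereas here every site of $A$ touches $B$.

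The closest result is the last step of the cooling protocol of Yu, Chen and Lin [13]. They detach weakly interacting gapped fermions from a bath that starts pure and has no Hamiltonian of its own. For an error $e^{-n}$ they use a coupling of order $n^{-6d}$ and a time of order $n^{6d}$, up to logarithms. For the insulators considered here, we show that a coupling $n^{-d/2}$ and a time $n$ suffice, again up to logarithms. Our reservoir has an arbitrary local Hamiltonian and may be thermal.

We first explain the mechanism, then treat bosons, and then turn to general reservoirs and fermions. All proofs are in the Supplementary Material.

*Intuitive picture of disentangling from a gapless layer –* A thermal state carries the weight $e^{-\beta H}$, which is an evolution in imaginary time ($\hbar=k_B=1$). For an analytic ramp, Cauchy's theorem lets us move a portion $\sigma$ of this evolution from the start of the ramp to its end. There it suppresses each excitation of $A$ by $e^{-\sigma\delta}$ in amplitude, whatever the spectrum of $B$.

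The cost is set by the change in free energy of the driven region. Only the light cone of the observed site needs to be driven, and tunnelling shifts the free energy only at second order. For a ramp of duration $T$, layer $A$ is therefore protected as long as $\lambda^2T^d/\delta$ is small compared with its gap, with the propagation velocity setting the unit of length.

Complex time contours are classical in few-level adiabatic theory [14], and analytic continuation is used for many-body systems in Refs. [7,8]. Our addition is to control the contour by free energies alone, so that no information about the state of $B$ is needed.

We use the ramp function

$$
s(z)=\frac12+\mathcal N\int_0^z e^{-2\cosh u}\,du ,\qquad s(-\infty)=0,\quad s(\infty)=1 . \tag{1}
$$

In a *stage* of width $w$, one parameter moves between two values linearly in $s(t/w)$, for $|t|\le T/2$. We set

$$
T=2w\,\mathrm{arcosh}(\mathcal E w),\qquad \tau=\min(\beta,w). \tag{2}
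$$

Here $\mathcal E$ is an energy scale specified below, and we assume $\mathcal Ew\ge2$ and $\mathcal E\beta\ge1$. Note that $w\ge T/[2\ln(2\mathcal ET)]$. The parameter jumps by a fraction $O(e^{-\mathcal Ew})$ at each end of a stage, and the proofs include these jumps.

Each layer occupies a finite set $\Lambda\subset\mathbb Z^d$ of $M$ sites. We write $S$ for the total von Neumann entropy and $S_A$ for that of layer $A$. Zero temperature means the limit $\beta\to\infty$ in each finite system.

*Time-dependence of disentangling for bosons –* The bilayer Bose–Hubbard model of Ref. [3] is

$$
\begin{aligned}
H={}&-J\sum_{\langle x,y\rangle,\ell}(b^\dagger_{x\ell}b_{y\ell}+\mathrm{h.c.})+\frac U2\sum_{x,\ell}n_{x\ell}(n_{x\ell}-1)\\
&-\sum_x\left[J_p(b^\dagger_{xA}b_{xB}+\mathrm{h.c.})+\Delta\mu\,n_{xA}\right],
\end{aligned}\tag{3}
$$

with $\ell\in\{A,B\}$. We take $\mathcal E=U$ and start from $\Delta\mu=0$, $J_p=\alpha U$.

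As in Ref. [3], the first stage raises $\Delta\mu$ to $U/2$ and the second lowers $J_p$ to zero. An optional third stage lowers $J$ to zero. It acts on each layer separately, so it leaves $S_A$ unchanged.

Initially, the lowest one-atom and two-atom states of a rung are degenerate at the chemical potential

$$
\mu_*=J_p-\tfrac12\left(\sqrt{U^2+16J_p^2}-U\right).
$$

This point corresponds to the filling of about $3/4$ per site used in Ref. [3].

**Theorem 1.** *For every $d\ge1$ and $0<\alpha\le1/8$ there are constants $c,C>0$ with the following property. Suppose that $JT\le c$, and that the initial state is the Gibbs state of $H-\mu N$ with $|\mu-\mu_*|\le1/\tau$. Then, for every $\Lambda$, at the end of the second stage*

$$
S_A/M\le C\,e^{-cU\tau}. \tag{4}
$$

*After the third stage, the same bound holds for the probability that a given site of $A$ is not singly occupied.*

Since $1/\tau\ge J/c$, the allowed range of $\mu$ is wider than the in-plane bandwidth, so $B$ is not required to be insulating. At zero temperature, the choice $T=c/J$ gives

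$$
S_A/M\le C\exp\left[-c\,\frac{U/J}{\ln(U/J)}\right]
$$

for large $U/J$. This is smaller than every power of $J/U$, uniformly in the size.

Theorem 1 also gives cooling by an arbitrarily large factor. At $\mu=\mu_*$ the initial entropies satisfy

$$
2S_A\ge S\ge M(\ln2-C\beta J). \tag{5}
$$

Taking $w=\beta$, with $J$ small enough that $JT\le c$, the ramp reduces $S_A$ by a factor of at least $e^{c\beta U}/C$.

*Disentangling from a general reservoir, and dimerised fermions –* In Theorem 1 the bandwidth of $B$ is small compared with the gap of $A$. That fails for magnetic states of fermions, where the gap is set by superexchange. We now remove this restriction for the stage that separates the layers.

Let each $x\in\Lambda$ carry a cell of $A$, of dimension at most $D$, and a finite-dimensional cell of $B$. Fermionic terms are assumed even. For a sum of Hermitian terms $\Phi=\sum_Z\Phi_Z$, with $\Phi_Z$ supported on $Z\subset\Lambda$, define

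$$
\|\Phi\|_*=\max_x\sum_{Z\ni x}|Z|\,e^{\mathrm{diam}Z}\|\Phi_Z\| .
$$

We consider

$$
H=\sum_xh_x+W+H_B+V, \tag{6}
$$

with chemical potentials included, under four assumptions.

1. Each $h_x$ acts on one cell of $A$. It has a unique ground state, with energy zero and projector $P_x$, and a gap of at least $\delta$. We write $q_x=1-P_x$ and $P_Z=\prod_{x\in Z}P_x$.
2. The interaction $W$ acts on $A$, with $W_ZP_Z=0$ and $\|W\|_*=\omega$.
3. The coupling obeys $P_ZV_ZP_Z=0$ and $\|V\|_*=\lambda$.
4. $H_B$ acts on $B$, with $\|H_B\|_*\le g$. It is otherwise arbitrary.

Assumption 3 holds for tunnelling, which changes the number of atoms in $A$. We take $\mathcal E=\delta$ and define

$$
\eta^2=(\lambda/\delta)^2+e^{-\beta\delta/2},\qquad \epsilon=\eta\,(\delta T)^{d/2}+\omega/\delta . \tag{7}
$$

**Theorem 2.** *There is a constant $C$, depending only on $d$, $D$ and $g/\delta$, such that the following holds for every $\Lambda$.*

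*(a) If $\omega\le\delta/8D$, the Gibbs state of $H$ obeys*

$$
S_A/M\le C\eta^2\ln(2+1/\eta). \tag{8}
$$

*(b) Starting from the Gibbs state of $H$, switch off $V$ in one stage. Afterwards*

$$
S_A/M\le C(1+\delta\tau)\exp\left[-(1-C\epsilon)\,\delta\tau\right]. \tag{9}
$$

Part (a) replaces the perturbative estimate of Ref. [3] by one that holds at fixed coupling for every $M$. At zero temperature its order is sharp. For independent rungs holding one fermion each, with offset $\delta$, the site in $A$ is empty with probability

$$
\tfrac12\left(1-\delta/\sqrt{\delta^2+4\lambda^2}\right)\simeq\lambda^2/\delta^2 .
$$

A sudden separation leaves the corresponding entropy in $A$.

Part (b) shows that a ramp does much better. Let $\beta=\infty$, let $\omega/\delta$ be below a fixed constant, and choose $\delta T=c(\delta/\lambda)^{2/d}$. For small $\lambda/\delta$,

$$
S_A/M\le C\exp\left[-c\,\frac{(\delta/\lambda)^{2/d}}{\ln(\delta/\lambda)}\right]. \tag{10}
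$$

At low non-zero temperature, take $w=\beta$ and $\lambda/\delta\ll(\beta\delta\ln\beta\delta)^{-d/2}$. The exponent in (9) is then $[1-C\omega/\delta-o(1)]\beta\delta$. For $W=0$ this matches the equilibrium exponent of the isolated layer, so it cannot be improved.

Three cases are of direct interest.

- **Dimerised fermions.** Take each cell to be a Hubbard dimer with tunnelling $J$, repulsion $U\ge2J$ and chemical potential $U/2$, as in the half-filled layer of Ref. [3]. Its ground state is the singlet, with $\delta=\frac12(\sqrt{U^2+16J^2}-U)$. Here $W=0$, and weak inter-dimer tunnelling can be included in $V$. Layer $B$ can be a Hubbard metal at any filling, with a bandwidth far above $\delta$. The singlet gap matters, since the scheme was found to fail for uniform two-component layers [16].
- **Band insulators.** In-plane tunnelling annihilates the filled state, so it is an admissible $W$.
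- **Mott insulators with an occupation cutoff.** For $J/U$ below a fixed constant, a unitary on $A$ constructed by De Roeck and Schütz [15] brings the model into the form (6), with $\omega\le CJ$ and $\lambda\le CJ_p$. Equation (10) then holds as $J_p\to0$ at fixed $J$.

*Summary and Outlook –* Dynamical disentangling survives the thermodynamic limit, and does not need the finite-size gap of the reservoir. A ramp of size-independent duration leaves an entropy per site that is smaller than every power of the coupling, apart from a thermally activated term.

The results have limits. Theorem 1 requires $J\ll J_p$ initially. It does not cover the point $J_p=J$ simulated in Ref. [3], where cooling relies on thermalisation within the planes. Theorem 2 assumes equilibrium before the separation, and gives no information once $T$ is so long that $\epsilon$ is large. The constants are not optimised, so the bounds establish scaling laws and are not numerical predictions for present experiments. We do not know whether the exponent $2/d$ in (10) is optimal.

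### References

[1] T.-L. Ho and Q. Zhou, PNAS **106**, 6916 (2009).
[2] J.-S. Bernier *et al.*, Phys. Rev. A **79**, 061601(R) (2009).
[3] A. Kantian, S. Langer and A. J. Daley, arXiv:1609.03579; Phys. Rev. Lett. **120**, 060401 (2018).
[4] B. Yang *et al.*, Science **369**, 550 (2020).
[5] M. Xu *et al.*, arXiv:2502.00095.
[6] S. Bachmann, W. De Roeck and M. Fraas, Commun. Math. Phys. **361**, 997 (2018).
[7] *Stretched-exponentially sharp local counterdiabatic driving*, arXiv:2612.35653.
[8] R. L. Greenblatt, M. Lange, G. Marcelli and M. Porta, arXiv:2211.16836.
[9] J. Henheik, M. Lemm and T. Wessel, arXiv:2610.25249.
[10] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
[11] C. Yin and A. Lucas, arXiv:2209.11242.
[12] J. Henheik and T. Wessel, arXiv:2410.10809.
[13] X.-H. Yu, Z. Chen and L. Lin, arXiv:2609.40328.
[14] A. Joye, H. Kunz and C.-E. Pfister, Ann. Phys. **208**, 299 (1991).
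[15] W. De Roeck and M. Schütz, arXiv:1512.07612.
[16] S. Goto and I. Danshita, arXiv:1710.00521.
[17] M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).
[18] B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019); Contemp. Math. **717**, 93 (2018).
[19] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
[20] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).

---

## Supplementary Material – proofs of the disentangling bounds

We set $\mathcal E=1$, so that $\beta\ge1$ and $1\le\tau\le w\le T$. Constants $c,C$ may change from line to line. We write $\mathrm{Re}X=(X+X^\dagger)/2$ and $\mathrm{Im}X=(X-X^\dagger)/2i$.

The free energy $F(K)=-\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta K}$ is increasing in $K$. The initial Hamiltonian, including the chemical potential, is $H_0$. Its free energy is $F_0$ and its Gibbs expectation is $\langle\cdot\rangle_0$.

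For bosons, all propagators conserve the total number $N$. The lemmas below are applied on the finite-dimensional space $N\le N_0$, with free energies taken on the full Fock space, and then $N_0\to\infty$.

### 1. Carrying the thermal weight through a ramp

For $0\le\sigma\le\beta$, define

$$
[\![X]\!]_\sigma=e^{\sigma F_0}\|X\|_{\beta/\sigma},
$$

where $\|\cdot\|_p$ is the Schatten norm. Hölder's inequality and the definition give

$$
[\![XY]\!]_{\sigma+\sigma'}\le[\![X]\!]_\sigma[\![Y]\!]_{\sigma'},\qquad
[\![e^{-\sigma K}]\!]_\sigma=e^{\sigma[F_0-F(K)]}.
$$

In particular, for $\sigma\le\beta/2$,

$$
\langle Y^\dagger Y\rangle_0^{1/2}=[\![Ye^{-\beta H_0/2}]\!]_{\beta/2}\le[\![Ye^{-\sigma H_0}]\!]_\sigma . \tag{S1}
$$

**Lemma 1.** *Let $X$ be the propagator of $\dot X=\mathcal L(t)X$. Suppose that $\mathrm{Re}\,\mathcal L\le-\chi(t)K(t)+r(t)$, with scalars $\chi>0$ and $r$. Suppose also that $\sigma=\int\chi\,dt\le\beta$ and $F(K(t))\ge F_0-f$. Then*

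$$
[\![X]\!]_\sigma\le\exp\left(\sigma f+\textstyle\int r\,dt\right).
$$

*Proof.* $X$ is a limit of products of factors $e^{i\,\mathrm{Im}\mathcal L\,dt}e^{\mathrm{Re}\mathcal L\,dt}$. The first exponential is unitary. The second has $[\![\,\cdot\,]\!]_{\chi dt}\le e^{(\chi f+r)dt}$, because $\mathrm{Tr}\exp$ is monotone. Multiply these bounds. ∎

Put $\phi(x)=e^{-\cosh x}$, so that $\int\phi\le\sqrt{2\pi}/e<1$. Since $2\cos1>1$, we have $|s'(x+iy)|\le\mathcal N\phi(x)$ for $|y|\le1$.

Consider one stage, with a Hamiltonian $H(s)$ analytic in $s$. Given $\kappa>0$ and $\sigma_0\le\tau/2$, define the contour $\gamma(t)=t+i\sigma(t)$ by

$$
\sigma(-T/2)=\sigma_0,\qquad \chi:=-\dot\sigma=\kappa\,\phi(t/w)\,\sigma/w .
$$

It ends at a height $\sigma_1\ge e^{-\kappa}\sigma_0$. Along it,

$$
|s(\gamma/w)-s(t/w)|\le\mathcal N\chi/\kappa\le\mathcal N\sigma_0/w . \tag{S2}
$$

Let $X$ be the Schrödinger propagator along $\gamma$. Its generator is $\mathcal L=-(i+\chi)H$, so

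$$
\mathrm{Re}\,\mathcal L=-\chi K,\qquad K=\mathrm{Re}H-\chi^{-1}\mathrm{Im}H . \tag{S3}
$$

Two vertical segments join the ends of $\gamma$ to the real axis. On them we write the Hamiltonian as $H(0)+\mathcal D_0$ and $H(1)+\mathcal D_1$. By (2), $s$ differs there from $0$ or $1$ by at most $2\mathcal Ne^{-w}$.

**Lemma 2.** *Let $\Theta,\xi>0$ and suppose that*

*(i) $[\![X]\!]_{\sigma_0-\sigma_1}\le e^\Theta$;*

*(ii) $F\big(H(j)+\mathrm{Re}(z\mathcal D_j)\big)\ge F_0-\Theta/\sigma_0$ along both vertical segments $j=0,1$, for all complex $|z|\le1/\xi$.*

*Then the real-time propagator $\mathcal U$ of the stage obeys, for every $\|Y\|\le1$,*

$$
[\![Y\mathcal Ue^{-\sigma_0H(0)}]\!]_{\sigma_0}\le e^\Theta[\![Ye^{-\sigma_1H(1)}]\!]_{\sigma_1}+4\xi e^{2\Theta}.
$$

*Proof.* If $\xi\ge1$, use (ii) with $z=0$. Otherwise, let $\mathcal I_j(z)$ be the propagator down segment $j$ for the Hamiltonian $H(j)+z\mathcal D_j$. It is entire in $z$, and $\mathcal I_j(0)=e^{-\sigma_jH(j)}$.

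Lemma 1 gives $[\![\mathcal I_j(z)]\!]_{\sigma_j}\le e^\Theta$ for $|z|\le1/\xi$. The Schwarz lemma then gives

$$
[\![\mathcal I_j(1)-\mathcal I_j(0)]\!]_{\sigma_j}\le2\xi e^\Theta .
$$

Propagators of an analytic linear equation depend only on the endpoints of the path, so $\mathcal U\,\mathcal I_0(1)=\mathcal I_1(1)X$. Replace each $\mathcal I_j(1)$ by $\mathcal I_j(0)$, and bound the two errors using Hölder's inequality and (i). ∎

Now fix a site $o$ and a region $R\ni o$ of $n$ sites. Let only the terms that touch $R$ follow the ramp, with all others frozen at their initial values. The initial state is unchanged. Let $p(R)$ be the final expectation of the defect projector $q_o$, so that the physical value is $p(\Lambda)$.

Using (S1), and then Lemma 2 for each of at most three stages, we obtain

$$
\sqrt{p(R)}\le e^{3\Theta}[\![q_oe^{-\sigma_*H_*}]\!]_{\sigma_*}+12\xi e^{4\Theta}. \tag{S4}
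$$

Here $H_*$ is the final Hamiltonian, and $e^{-3\kappa}\sigma_0\le\sigma_*\le\sigma_0$.

We also need the energy–entropy balance inequality [17]. In the Gibbs state of any $K$, and for any real $y$,

$$
\beta\langle Y^\dagger[K,Y]\rangle\ge(1+y)\langle Y^\dagger Y\rangle-e^y\langle YY^\dagger\rangle . \tag{S5}
$$

To see this, expand in eigenstates and use $u\ge1+y-e^{y-u}$, with $u$ equal to $\beta$ times the energy difference.

### 2. Proof of Theorem 2

Here $\delta=1$.

**Equilibrium bound.** Let $K$ be obtained from (6) by multiplying each $W_Z$ and $V_Z$ by a real number of modulus at most $a$. Assume $a\ge1$ and $a\omega\le1/8D$. Let $\bar p=\max_x\langle q_x\rangle$ in the Gibbs state of $K$.

At a maximising cell $x$, take $Y=|0\rangle\langle j|$, where $|0\rangle$ and $|j\rangle$ are the ground state and an excited eigenstate of $h_x$. The contributions to $\langle Y^\dagger[K,Y]\rangle$ are as follows.

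- $H_B$ commutes with $Y$.
- $h_x$ contributes at most $-\langle Y^\dagger Y\rangle$.
- $Y^\dagger[W_Z,Y]$ is annihilated by $P_Z$ on both sides, and $1-P_Z\le\sum_{y\in Z}q_y$. So $W$ contributes at most $2a\omega\bar p$.
- By Cauchy–Schwarz, $V$ contributes at most $2a\lambda\sqrt{\bar p}$.

Apply (S5) with $y=-\beta/2$ and sum over $j$. This gives

$$
\tfrac12\bar p\le D\left(2a\omega\bar p+2a\lambda\sqrt{\bar p}+e^{-\beta/2}\right),
$$

and hence

$$
\bar p\le64D^2a^2\lambda^2+8De^{-\beta/2}\le Ca^2\eta^2 . \tag{S6}
$$

A cell with defect probability $p$ has entropy at most $p\ln(eD/p)$. Subadditivity and (S6) with $a=1$ prove part (a).

Suppose next that only terms touching $R$ are rescaled. Equation (S6) holds along the straight line from $H_0$ to $K$. On this line, assumptions 2 and 3 give

$$
|\langle W_Z\rangle|\le|Z|\,\|W_Z\|\,\bar p,\qquad |\langle V_Z\rangle|\le2\|V_Z\|\sqrt{|Z|\bar p}.
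$$

Integrating the derivative of $F$ along the line, we find

$$
|F(K)-F_0|\le Cna^2\eta^2 . \tag{S7}
$$

**Restriction to the light cone.** After $V$ is off, append a second stage that switches off $W$. It acts on each layer separately and does not change $S_A$. It therefore suffices to bound $p(\Lambda)$ after both stages. We may assume that $\epsilon$ is below a small constant, since (9) is trivial otherwise.

The Lieb–Robinson bound [18] holds for time-dependent spin or even fermionic interactions with bounded $\|\cdot\|_*$, plus arbitrary on-site terms. After evolution for a time $t$, it gives

$$
\|[q_o(t),\Phi_Z]\|\le C\|\Phi_Z\|\sum_{y\in Z}e^{vt-|y-o|/2},
$$

with $v\le C(g+\lambda+\omega)$. Take $R$ to be a ball around $o$ whose radius is a large constant times $T$. Duhamel's formula, summed over the frozen terms, gives

$$
|p(\Lambda)-p(R)|\le Ce^{-T},\qquad n\le CT^d .
$$

In particular, $n\eta^2\le C\epsilon^2$.

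**The contour estimate.** Take $\sigma_0=\tau/2$. By (S2), for $\kappa\le1$ the operator $K$ in (S3) is a rescaled Hamiltonian with $a=C_1/\kappa$, where $C_1=1+2\mathcal N$.

Choose $\kappa=8DC_1\epsilon$, which ensures $a\omega\le1/8D$. Since $\sigma_0-\sigma_1\le\kappa\sigma_0$, Lemma 1 and (S7) give

$$
[\![X]\!]_{\sigma_0-\sigma_1}\le\exp(C\sigma_0n\eta^2/\kappa)\le e^{C\epsilon\tau}.
$$

On the vertical segments, $\|\mathcal D_j\|\le Cne^{-w}$. With $\xi=nwe^{-w}$ we have $\|z\mathcal D_j\|\le C/w$. Together with (S7), this shows that both conditions of Lemma 2 hold with $\Theta=C(1+\epsilon\tau)$. Moreover $\xi\le Ce^{-\tau/2}$, because $T\le2w\ln2w$.

In $H_*$ the cell $o$ of layer $A$ is decoupled. So $q_o$ commutes with $H_*$ and has thermal expectation at most $De^{-\beta}$. Therefore

$$
[\![q_oe^{-\sigma_*H_*}]\!]_{\sigma_*}\le(De^{-\beta})^{\sigma_*/\beta}e^{\sigma_*[F_0-F(H_*)]}\le Ce^{-\sigma_*+C\epsilon\tau}.
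$$

Since $\sigma_*\ge(1-3\kappa)\tau/2$, Eq. (S4) yields

$$
p(\Lambda)\le Ce^{-(1-C\epsilon)\tau}
$$

for every $o$. The entropy bound for a single cell now proves (9). ∎

**Application to Mott insulators.** We use Theorems 2.1 and 2.2 of Ref. [15]. They concern bounded, gapped on-site spin terms $h_x$ with unique ground states, and a self-adjoint finite-range perturbation of sufficiently small local strength $J$.

They provide a unitary that maps the perturbed Hamiltonian to $\sum h_x+W+\text{const}$, with $W_ZP_Z=0$ and $\|W\|_*\le CJ$. It maps each single-site operator to a sum of terms that decay exponentially in the size of their connected support, at any prescribed rate. All constants are independent of the volume.

This unitary acts on $A$, so it preserves $S_A$, and it gives $\lambda\le CJ_p$. To obtain assumption 3, subtract from each term of the transformed $b_{xA}$ its expectation in the product state. These expectations sum to the ground-state expectation of $b_{xA}$, which vanishes by number conservation.

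### 3. Proof of Theorem 1

Here $U=1$. Let $m_x=n_{xA}+n_{xB}$ and $N_Z=\sum_{x\in Z}m_x$, and let $Z^+$ denote $Z$ together with its neighbours. Put $\nu=\mu-\mu_*$. The hypotheses imply $J,|\nu|\le1/\tau\le1$.

**Spectrum of a rung.** Let $h^{\rm rung}$ be the Hamiltonian (3) on a single rung, and let $E_m$ be its lowest energy with $m$ atoms. Along the ramp, define

$$
h=h^{\rm rung}-E_1-(m-1)(E_2-E_1).
$$

The ground states $\psi_1,\psi_2$ for $m=1,2$ are unique. This follows from Perron–Frobenius when $J_p>0$, and by inspection when $J_p=0$. They have $h=0$. Let $P$ project onto them, and put $q=1-P$.

We check that $h>0$ in every other sector.

For $m=0$ we have $h=E_2-2E_1$. This is positive, because the unique non-interacting two-atom ground state has positive interaction energy.

For $m\ge3$, the trial state $|1,1\rangle$ gives $E_2\le-\Delta\mu$, with strict inequality if $J_p>0$. Also $E_1=-\frac12(\Delta\mu+\sqrt{\Delta\mu^2+4J_p^2})$, so $E_2-E_1\le J_p$. Without tunnelling, the first two atoms cost at least $-\Delta\mu$ in total, and each further atom costs at least $1/2$. The tunnelling term has norm $mJ_p$. Hence

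$$
h\ge\tfrac12(m-2)-2(m-1)J_p\ge(m-2)(\tfrac12-4J_p)\ge0 .
$$

The first inequality is strict for $J_p>0$, and the last is strict for $J_p=0$.

Since $E_m$ grows quadratically with $m$, compactness of the path gives a constant $\delta_0(\alpha)>0$ such that

$$
h\ge\delta_0(m^2+1)\,q \tag{S8}
$$

throughout the ramp. At the end, $\psi_1=|1,0\rangle$ and $\psi_2=|1,1\rangle$. So $\langle q_x\rangle$ bounds the probability that $n_{xA}\neq1$.

We evolve with $\sum_xh_x-\nu N$ plus the in-plane hopping. This differs from (3) only by a constant and a multiple of $N$, so it gives the same physical evolution.

**Bounds on the particle number.** Consider any Bose–Hubbard Hamiltonian with unit repulsion, bounded degree, and bounded hoppings and potentials. Apply (S5) with $y=0$ and $Y=b_i$, at a site of maximal density $\bar n$. This gives

$$
\bar n^2-\bar n\le\langle n_i(n_i-1)\rangle\le1+C\bar n ,
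$$

so $\bar n\le C$. Integrating the derivative of $F$, any such Hamiltonian $K$ obeys

$$
F(K-uN_Z)\ge F(K)-Cu|Z| \tag{S9}
$$

for $u\ge0$ in a bounded range.

Next, $X(u)=e^{uN_Z}e^{-uH_0}$ has the generator $N_Z-e^{uN_Z}H_0e^{-uN_Z}$. In the Hermitian part, the conjugation only multiplies the hopping across the boundary of $Z$ by $\cosh u$. For $u\le1/2$ the Hermitian part is therefore at most $-(H_0-CN_{Z^+})$. Lemma 1, (S9) and (S1) with $\sigma=1/2$ give

$$
\langle e^{N_Z}\rangle_0\le e^{C|Z|}. \tag{S10}
$$

**A finite driven region.** Let $H^{\rm out}$ be the part of $H_0$ supported outside $R$, and put $\Sigma=\sum_{x\in R^+}(m_x+1)$. The hopping that touches $R$ and the term $-\nu N_R$ are together bounded by $C\Sigma/\tau$.

For any fixed $a$, and with $q$ taken at any point of the ramp, we claim that

$$
F\Big(H^{\rm out}+\frac{\delta_0}2\sum_{x\in R}(m_x^2+1)q_x-\frac{a\Sigma}\tau\Big)\ge F_0-\frac{C_an}{\tau}. \tag{S11}
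$$

The operator is a sum of parts acting on separate tensor factors. By (S9), the part outside $R$ has free energy at least $F(H^{\rm out})-C_an/\tau$. On each rung of $R$ the operator is at least $\delta_0m^2q/4-C_a/\tau$, whose free energy is at least $-C/\beta-C_a/\tau$.

Finally, $F_0\le F(H^{\rm out})+n/\tau$. This follows from the variational principle, using the Gibbs state of $H^{\rm out}$ and the state $\psi_1$ on each rung of $R$. These three bounds prove (S11).

Within each stage, $h(s)$ and $P(s)$ are analytic near $[0,1]$. We use Kato's transport [19], defined by

$$
G'=[P',P]G,\qquad G(0)=1 .
$$

It commutes with $m$ and is the identity unless $m=1,2$. It is unitary for real $s$, and satisfies $GP(0)G^{-1}=P(s)$. We transform every rung of $R$ by $G$. In this frame:

- $H^{\rm out}$ is unchanged.
- $\tilde h=G^{-1}hG$ obeys $\tilde h=q\tilde hq$ with the fixed projector $q=q(0)$. It satisfies (S8) for real $s$, and $\|\tilde h'\|\le C(m+1)$ in each sector.
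- Each transformed bond term conserves $m_x+m_y$. In each sector, it and its $s$-derivative have norm at most $CJ(m_x+m_y)$.

Take $\sigma_0=y_0\tau$ with $y_0$ small, and take $\kappa\ge1$. We compare the transformed Hamiltonian at $s(\gamma/w)$ with its value at the real point $s(t/w)$. By (S2), the operator (S3) obeys

$$
\tilde K\ge H^{\rm out}+\sum_{x\in R}\left[\delta_0(m_x^2+1)-C(y_0+\kappa^{-1})(m_x+1)\right]q_x-\frac{C\Sigma}{\tau}.
$$

Fix the constants $y_0$ and $\kappa$ so that $C(y_0+\kappa^{-1})\le\delta_0/2$. Then (S11) applies to $\tilde K$.

The moving frame adds $-\sum_{x\in R}G_x^{-1}dG_x/dt$ to the generator. This has norm at most $Cn\phi(t/w)/w$, and integral at most $Cn$. The changes of frame at the two ends have norm at most $C^n$. Lemma 1 therefore gives condition (i) of Lemma 2 with $\Theta=Cn$.

For condition (ii), take $\xi=\tau e^{-w}\le e^{-\tau/2}$. Then $\pm\mathrm{Re}(z\mathcal D_j)\le C\Sigma/\tau$, and (S11) applies again.

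After the third stage no hopping touches $R$, so $q_o$ commutes with $H_*$. Applying (S11) to $H_*-\delta_0q_o/2$ gives

$$
[\![q_oe^{-\sigma_*H_*}]\!]_{\sigma_*}\le e^{Cn-\delta_0\sigma_*/2}.
$$

Since $\sigma_*\ge e^{-3\kappa}y_0\tau$, Eq. (S4) yields

$$
p(R)\le e^{C|R|-c\tau}\qquad\text{for every }R\ni o . \tag{S12}
$$

**Driving the whole lattice.** We combine a short-time linked-cluster expansion (compare Ref. [20]) with a second expansion in the driven region.

For a set $\Gamma$ of bonds, define $p(R,\Gamma)$ like $p(R)$, but with in-plane hopping only on $\Gamma$ during the ramp. The initial state is still the Gibbs state of $H_0$. Put

$$
\hat p(R,\Gamma)=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}p(R,\Gamma'),
\qquad\text{so that}\qquad
p(R)=\sum_\Gamma\hat p(R,\Gamma).
$$

The value $p(R,\Gamma')$ depends only on the component of $o$ in $\Gamma'$. So $\hat p$ vanishes unless $\Gamma$ is a *cluster*, meaning that it is empty, or connected and touches $o$. There are at most $(2d)^{2k}$ clusters with $k$ bonds. Let $\bar\Gamma$ be the vertex set of a cluster, including $o$.

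Multiply the hopping by a complex number $z$. The Heisenberg operator $\mathcal U(z)^{-1}q_o\mathcal U(z)$ acts on $\bar\Gamma$ and conserves $N_{\bar\Gamma}$. The hopping has norm at most $2dJN_{\bar\Gamma}$ and acts for a time $3T$. In each sector the operator is therefore entire in $z$, with norm at most $\exp(12dJT|z|N_{\bar\Gamma})$.

The alternating sum keeps only those terms of the Dyson series that contain every bond of $\Gamma$, so it vanishes to order $|\Gamma|$ at $z=0$. The Schwarz lemma on the disc $|z|\le1/(12dJT)$, together with (S10), gives

$$
|\hat p(R,\Gamma)|\le(24dJT)^{|\Gamma|}\langle e^{N_{\bar\Gamma}}\rangle_0\le C(CJT)^{|\Gamma|}. \tag{S13}
$$

Fix an integer $k\ge0$. Let $\mathcal F$ be the family of regions $R\ni o$ that lie in $\bar\Gamma$ for some cluster with $|\Gamma|\le k$. For a function $u$ on regions containing $o$, define

$$
\check u(R)=\sum_{o\in R'\subset R}(-1)^{|R\setminus R'|}u(R'),\qquad \Pi u=\sum_{R\in\mathcal F}\check u(R).
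$$

The function $u=\hat p(\cdot,\Gamma)$ depends only on $R\cap\bar\Gamma$. Hence $\check u(R)=0$ unless $R\subset\bar\Gamma$, and $u(\Lambda)=\sum_{o\in R\subset\bar\Gamma}\check u(R)$.

It follows that $u(\Lambda)=\Pi u$ when $|\Gamma|\le k$. For larger clusters, $|u(\Lambda)-\Pi u|\le3^{|\Gamma|}\max|u|$. Summing over clusters with (S13), we get

$$
|p(\Lambda)-\Pi p|\le Ce^{-k}
$$

once $JT$ is below a constant.

The family $\mathcal F$ has at most $C^{k+1}$ members, each with at most $k+1$ sites. So (S12) gives $|\Pi p|\le e^{C(k+1)-c\tau}$. Taking $k$ to be the integer part of a small multiple of $\tau$ proves

$$
p(\Lambda)\le Ce^{-c\tau}.
$$

**Entropies.** The single-site states of $A$ are diagonal in the occupation number. By subadditivity and concavity, $S_A/M$ is at most the entropy of the site-averaged occupation distribution.

After the third stage, this distribution has weight $p\le Ce^{-c\tau}$ away from occupation one. Its mean is at most $C$, because $N$ is conserved. A distribution on the non-negative integers with mean $u$ has entropy at most $1+\ln(1+u)$. Therefore

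$$
S_A/M\le p\ln(e/p)+p\left[1+\ln(1+C/p)\right]\le C\sqrt p .
$$

The third stage does not change $S_A$, so this proves (4). ∎

To prove (5), set $\nu=0$. The trial state $\bigotimes_x(P_x/2)$ has zero energy, so $F_0\le-\beta^{-1}M\ln2$. Also $\langle H_0\rangle_0\ge-2dJ\langle N\rangle_0\ge-CJM$. Hence

$$
S=\beta(\langle H_0\rangle_0-F_0)\ge M(\ln2-C\beta J).
$$

The initial state is symmetric between the layers, so subadditivity gives $2S_A\ge S$.
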